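\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Sep}{\mathcal{C}\mbox{-}\mathfrak{Sep}}
\newcommand{\Is}{\mathfrak{P}'\mbox{-}\mathfrak{Is}}
\newcommand{\Rt}{\mathfrak{P}'\mbox{-}\mathfrak{Rt}}

\begin{document}

\title[A short proof of Sokolov's separability theorem]{A short proof of Sokolov's theorem on the separability of subgroups of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a root class of periodic groups, and let $\fP$ be the set of primes that occur as orders of elements of $\cC$-groups. E.~V.~Sokolov proved that, in a $\cC$-bounded nilpotent group, the $\fP'$-roots of the elements of any subgroup form a $\cC$-separable subgroup. We give a short proof of his theorem directly from the definitions. The separating quotient is obtained in one step, by a maximality argument adapted from P.~Hall. Neither the theory of isolators nor the structure theory of abelian groups is needed. Separately, we reprove the converse for torsion-free groups.
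\end{abstract}

\keywords{Subgroup separability, root class of groups, nilpotent group, isolator}

\maketitle

\section{Introduction}\label{se1}

We first fix the terminology. Let $\cC$ be a class of groups. Following Mal'cev~\cite{Malcev}, one calls a subgroup $Y$ of a group $X$ \emph{$\cC$-separable} if every $x\in X\setminus Y$ lies outside $YN$ for some normal subgroup $N$ with $X/N\in\cC$.

Root classes go back to Gruenberg~\cite{Gruenberg}, and we use the form of the definition given in~\cite{Sokolov2015,Sokolov2023}. Thus, $\cC$ is a \emph{root class} if it has a non-trivial member, is closed under subgroups and extensions, and contains the Cartesian power $\prod_{t\in T}U$ whenever it contains $U$ and $T$. The finite groups form a root class, and so do the finite $p$-groups and the $p$-groups of finite exponent.

From now on, all groups in $\cC$ are periodic. We write $\fP=\fP(\cC)$ for the set of primes dividing the orders of elements of $\cC$-groups, and $\fP'$ for the set of the remaining primes. For a root class, $\fP\ne\varnothing$. A subgroup $Y\leqslant X$ is \emph{$\fP'$-isolated} if $x\in X$, $q\in\fP'$, and $x^q\in Y$ imply $x\in Y$. The group $X$ is \emph{$\fP'$-torsion-free} if this holds for $Y=1$. Only $\fP'$-isolated subgroups can be $\cC$-separable, and $X$ has the \emph{property} $\Sep$ when all of them are.

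Loginova~\cite{Loginova} established this property for finitely generated nilpotent groups and the class of finite $p$-groups. Sokolov replaced finite generation by a boundedness condition, first for the class of finite $\fP$-groups~\cite{Sokolov2014} and then for any root class of periodic groups~\cite{Sokolov2023}. Related results are known for residually nilpotent groups~\cite{Sokolov2017} and for nilpotent $\mathbb{Q}[x]$-powered groups~\cite{MZ}. The purpose of this note is to give a simpler proof of the main theorem of~\cite{Sokolov2023}, which is stated in the next section.

\section{Main results}\label{se2}

An abelian group $A$ is \emph{$\cC$-bounded} if, for each $p\in\fP$, the $p$-primary component of every quotient of $A$ has finite exponent and has cardinality at most that of some $\cC$-group. A nilpotent group is \emph{$\cC$-bounded} if it admits a finite central series whose factors are $\cC$-bounded abelian groups.

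For $Y\leqslant X$, the \emph{$\fP'$-isolator} $\Is(X,Y)$ is the intersection of all $\fP'$-isolated subgroups of $X$ containing $Y$. It contains the set
$$
\Rt(X,Y)=\{x\in X\mid x^q\in Y\text{ for some $\fP'$-number }q\},
$$
where a $\fP'$-number is a positive integer with no prime divisor in $\fP$.

The two statements below are due to Sokolov. They are Theorem~2.2 and Corollary~2.3 of~\cite{Sokolov2023}; we follow the numbering of the arXiv version throughout.

\begin{theorem}\label{main}
Let $\cC$ be a root class of periodic groups, $X$ a $\cC$-bounded nilpotent group, and $Y$ any subgroup of $X$.

\textup{1.} The subgroup $\Is(X,Y)$ equals $\Rt(X,Y)$ and is $\cC$-separable in $X$. Hence $X$ has the property $\Sep$.

\textup{2.} If $X$ is $\fP'$-torsion-free, then the nilpotency class of $\Is(X,Y)$ equals that of~$Y$.
\end{theorem}

\begin{corollary}\label{converse}
For a root class $\cC$ of periodic groups, the torsion-free nilpotent groups with the property $\Sep$ are exactly the $\cC$-bounded ones.
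\end{corollary}

The only earlier proof of Theorem~\ref{main} in this generality that we know of is the original one. It treats abelian groups first, using Pr\"ufer's theorem. It then proves a regularity property of $X$ from Mal'cev's lemma on extracting roots, by induction along a chain of normalizers. An induction on the class settles the case $Y=1$, and a second induction along normalizers settles the general case. Theorems on isolators in locally nilpotent groups are quoted in the last two steps, and the equality $\Is(X,Y)=\Rt(X,Y)$ is also quoted.

We use none of these intermediate results. Given $x\notin\Rt(X,Y)$, we choose a suitable $p\in\fP$ and a normal subgroup $N$ maximal subject to $x^k\notin YN$ for all $k$ prime to $p$. The center of $X/N$ is then a $p$-group, and boundedness forces $X/N\in\cC$. That $\Rt(X,Y)$ is a subgroup comes out of the same argument.

The idea of passing to an extremal quotient and examining its center is taken from Hall's treatment of isolators. His Lemma~4.3 in~\cite{Hall} concerns subgroups $K\leqslant H$ of a finitely generated nilpotent group $G$. It says that $G$ is a finite $p$-group if $[H:K]$ is infinite or divisible by $p$, while $[MH:MK]$ is finite and prime to $p$ for every normal subgroup $M\ne1$. Having index infinite or divisible by $p$ is not preserved when $M$ is replaced by the union of a chain. We use instead the condition that $YN$ misses a fixed set of powers of $x$. This condition does pass to unions of chains, so finite generation is not required.

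Section~\ref{se3} contains three elementary propositions with their proofs. Theorem~\ref{main} and Corollary~\ref{converse} are proved in Section~\ref{se4}.

\section{Some auxiliary statements}\label{se3}

A $p$-group means a possibly infinite group in which the order of every element is a power of $p$. The first proposition is our version of Hall's lemma. It holds for all groups.

\begin{proposition}\label{center}
Suppose that $X$ is a group, $Y\leqslant X$, $x\in X$, $p$ is a prime, and $Y$ is disjoint from the set $S=\{x^k\mid k\in\mathbb{Z},\ p\nmid k\}$. Then $X$ has a normal subgroup $N$ such that $x\notin YN$ and the center of $X/N$ is a $p$-group.
\end{proposition}

\begin{proof}
By Zorn's lemma, there is a normal subgroup $N$ maximal subject to $YN\cap S=\varnothing$. In particular, $x\notin YN$. Replacing $X$, $Y$, and $x$ by their images modulo $N$, we may assume that $N=1$. Then $Y$ misses $S$, but $YM$ meets $S$ for every normal subgroup $M\ne1$.

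Let $z\ne1$ be central. Taking $M=\langle z\rangle$, we get
$$
x^k=yw,\qquad p\nmid k,\quad y\in Y,\quad 1\ne w\in\langle z\rangle.
$$
Suppose that $w^p\ne1$. Taking $M=\langle w^p\rangle$, we get $x^l=y_1w^{pm}$ with $p\nmid l$, $y_1\in Y$, and $m\in\mathbb{Z}$. Since $w$ is central,
$$
y^lw^l=x^{kl}=y_1^kw^{pmk}.
$$
Hence $w^r\in Y$ for $r=l-pmk$, and so $x^{kr}=y^rw^r\in Y$. This is impossible because $p\nmid kr$.

Thus every non-trivial cyclic subgroup of the center contains an element of order $p$. The center therefore has no element of infinite order or of prime order other than $p$, so it is a $p$-group.
\end{proof}

The second proposition is classical; see~\cite[Lemma~4.2]{Hall}.

\begin{proposition}\label{exponent}
If $G$ is nilpotent of class $c$ and its center has finite exponent $e$, then $g^{e^c}=1$ for all $g\in G$.
\end{proposition}

\begin{proof}
Let $1=Z_0\leqslant\ldots\leqslant Z_c=G$ be the upper central series. It suffices to show that $g\in Z_{i+1}$ implies $g^e\in Z_i$. For $i=0$ this is the hypothesis. If $i\geqslant1$ and $h\in G$, then $[g,h]\in Z_i$ is central modulo $Z_{i-1}$, whence
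\begin{equation}\label{comm}
[g^n,h]\equiv[g,h]^n\pmod{Z_{i-1}}\quad\text{for all }n\geqslant1.
\end{equation}
By induction, $[g,h]^e\in Z_{i-1}$. As $h$ is arbitrary, $g^e\in Z_i$.
\end{proof}

The third proposition is where boundedness and the root class axioms are used. As in~\cite[Proposition~4.3]{Sokolov2023}, we embed abelian factors in a Cartesian power of a cyclic group.

\begin{proposition}\label{psub}
Suppose that $\cC$ is a root class of periodic groups, $p\in\fP$, and $G$ is a quotient of a $\cC$-bounded nilpotent group $X$. Then every $p$-subgroup $H$ of $G$ has finite exponent and belongs to $\cC$.
\end{proposition}

\begin{proof}
Take a finite central series of $X$ with $\cC$-bounded factors, map it to $G$, and intersect it with $H$. Each factor $F$ of the resulting series of $H$ is a $p$-group embedded in a quotient of a $\cC$-bounded abelian group. So $F$ has finite exponent, and $|F|\leqslant|T|$ for some $T\in\cC$. In particular, $H$ has finite exponent.

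Since $p\in\fP$, the class $\cC$ contains the cyclic group $C_p$ of order $p$, and hence the group $D=\prod_{t\in T}C_p$. The factors of the finite series $F\geqslant F^p\geqslant F^{p^2}\geqslant\ldots\geqslant1$ are vector spaces over $\mathbb{F}_p$ of dimension at most $|T|$, so they embed in $D$. Closure under subgroups and extensions gives $F\in\cC$, and then $H\in\cC$.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{converse}}\label{se4}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{main}}}]
1. Let $\Omega$ be the set of normal subgroups $N$ of $X$ with $X/N\in\cC$, and put $K=\bigcap_{N\in\Omega}YN$. If $N\in\Omega$ and $q\in\fP'$, then each element of $X/N$ has finite order prime to $q$ and so is a power of its own $q$th power. Hence every $YN$ is $\fP'$-isolated, and
\begin{equation}\label{chain}
\Rt(X,Y)\subseteq\Is(X,Y)\subseteq K.
\end{equation}

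Let $x\in X\setminus\Rt(X,Y)$, and write $\{k\in\mathbb{Z}\mid x^k\in Y\}=d\mathbb{Z}$ with $d\geqslant0$. Then $d$ is not a $\fP'$-number, so it is divisible by some $p\in\fP$ (if $d=0$, take any $p\in\fP$). Thus $x^k\notin Y$ whenever $p\nmid k$. Proposition~\ref{center} gives a normal subgroup $N$ such that $x\notin YN$ and the center of $G=X/N$ is a $p$-group. By Proposition~\ref{psub}, this center has finite exponent, necessarily a power of $p$. So $G$ is a $p$-group by Proposition~\ref{exponent}, and $G\in\cC$ by Proposition~\ref{psub} with $H=G$. Hence $N\in\Omega$ and $x\notin K$.

The three sets in~\eqref{chain} are therefore equal. Since $KN=YN$ for all $N\in\Omega$, we have $K=\bigcap_{N\in\Omega}KN$, which means that $K$ is $\cC$-separable. If $Y$ is $\fP'$-isolated, then $Y=K$, so $X$ has the property $\Sep$.

\smallskip
2. If $X$ is $\fP'$-torsion-free, then equality in~\eqref{chain} for the trivial subgroup gives $\bigcap_{N\in\Omega}N=1$. Let $c$ be the class of $Y$. For each $N\in\Omega$, the group $KN/N=YN/N$ has class at most $c$, so the term $\gamma_{c+1}(K)$ of the lower central series of $K$ lies in $N$. Hence $\gamma_{c+1}(K)=1$. As $Y\leqslant K$, the class of $K$ is exactly $c$.
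\end{proof}

For the corollary we quote one textbook fact, Baer's theorem~\cite[Section~4.1]{Robinson}: a homomorphism from a subgroup of an abelian group to a divisible abelian group extends to the whole group.

\begin{proof}[\textup{\textbf{Proof of Corollary~\ref{converse}}}]
One direction is contained in Theorem~\ref{main}. For the other, let $X$ be a torsion-free nilpotent group with the property $\Sep$, and let $(Z_i)$ be its upper central series. We recall why the factors are torsion-free. If $Z_i/Z_{i-1}$ is torsion-free, $g\in Z_{i+1}$, and $g^n\in Z_i$ for some $n\geqslant1$, then~\eqref{comm} gives $[g,h]\in Z_{i-1}$ for all $h$, so $g\in Z_i$. It follows that all the groups $X/Z_i$ are torsion-free as well.

Fix $A=Z_{i+1}/Z_i$ and $p\in\fP$, and let $Q$ be the quasicyclic $p$-group. Suppose that $Z_{i+1}/Y\cong Q$, where $Z_i\leqslant Y\leqslant Z_{i+1}$. Then $Y$ is $\fP'$-isolated in $X$. Every $T\in\cC$ has finite exponent, because the element $(t)_{t\in T}$ of the $\cC$-group $\prod_{t\in T}T$ has finite order. If $X/N\in\cC$ has exponent $e$, the divisibility of $Q$ gives $Z_{i+1}=YZ_{i+1}^e\leqslant YN$. So $Y$ is not $\cC$-separable, a contradiction. Thus $A$ does not map onto $Q$, and by Baer's theorem neither does any subgroup of a quotient of $A$.

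A free abelian group of infinite rank maps onto $Q$, so $A$ has finite rank $n$. Let $P$ be the $p$-primary component of a quotient of $A$. Every finitely generated subgroup of $A$, and hence of $P$, can be generated by $n$ elements. Therefore $P_1=\{g\in P\mid g^p=1\}$ has order at most $p^n$ and embeds in the direct product of $n$ copies of $Q$. Extend this embedding to $P$. The extension is injective, since its kernel meets $P_1$ trivially. Each of its $n$ coordinates has as image a proper, hence finite, subgroup of $Q$. So $P$ is finite. Since $\cC$ contains all finite direct powers of $C_p$, the group $A$ is $\cC$-bounded, and therefore so is $X$.
\end{proof}

\end{document}
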